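# Subgame Perfection in Concurrent Parity and Mean-Payoff Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how hard it is to decide whether a deterministic concurrent game on a finite graph has a subgame-perfect equilibrium (SPE) in pure strategies. We use the standard semantics, in which players observe states but not actions. With mean-payoff objectives, the problem is undecidable for three players and $\Sigma^1_1$-complete for four or more. In contrast, it is in NP for turn-based games, and the corresponding problem for Nash equilibria is decidable. The boundary is exact: we give an algorithm for two players, and for any number of players when actions are observable. With parity objectives, the problem is $\Pi_2^P$-complete, and coNP-complete for each fixed number of at least three players. All upper bounds allow constraints on the equilibrium payoff.

## 1 Introduction

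A *Nash equilibrium* (NE) keeps each player on a prescribed path by the prospect of what the others would do if she left it. The others may have no interest in carrying out that threat. A *subgame-perfect equilibrium* (SPE) removes this defect by requiring an NE after every history. SPEs of turn-based graph games are now well understood. Deciding whether one exists with a payoff between two thresholds is NP-complete for parity objectives [10] and for mean-payoff objectives [11].

This paper is about *concurrent* games, the usual model of multi-agent systems [3]. All players act simultaneously, and they see only the resulting states. Pure NEs in this model have been studied in depth [5, 6]. To our knowledge, the complexity of SPEs has remained open for parity objectives, and even decidability has remained open for mean-payoff objectives.

The difficulty is that an unexpected state does not always reveal who caused it. There may be several *suspects*, and all of them must be punished together. For an NE, the list of suspects can only shrink. For an SPE, the punishment must itself be an equilibrium, so that new players become suspects while others are still being punished.

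With parity objectives, these overlapping punishments destroy the short certificates that equilibria have in turn-based games. We show that it is now the *absence* of an equilibrium that has a short certificate, although checking it costs a universal quantifier. With mean-payoff objectives, each punishment passes numerical bounds on to the next one. Three players suffice to carry a number through these bounds and compute with it.

### Main contributions

The table summarizes our results. A game is *transparent* if no deviation has two suspects. This covers turn-based games and concurrent games with observable actions.

| | Parity | Mean-payoff |
|---|---|---|
| Transparent games | NP-complete | in NEXPTIME |
| Two players | in coNP | in NEXPTIME |
| Three players | coNP-complete | undecidable |
| Fixed number $\ge 4$ of players | coNP-complete | $\Sigma^1_1$-complete |
| General case | $\Pi_2^P$-complete | $\Sigma^1_1$-complete |

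The parity column is Theorem 3. The mean-payoff column consists of Theorems 2, 4 and 5. Outside the first row, the lower bounds hold without any constraint on payoffs. We do not determine the exact complexity of the entries given only as upper bounds, nor the exact degree of the three-player mean-payoff problem.

### Related works

Bouyer, Brenguier, Markey and Ummels [6] introduce suspects. They prove that the existence of pure NEs in concurrent parity games is $\mathrm{P}^{\mathrm{NP}}_\parallel$-complete. Bouyer [5] proves decidability for pure NEs with publicly visible mean-payoff objectives, in a model of public signals that contains ours. Ummels and Wojtczak [22] obtain undecidability for *randomized* NEs in mean-payoff games, by encoding counters in payoffs. Our undecidability result uses neither randomization nor hidden states.

For concurrent games with temporal objectives, SPEs can be handled by rational synthesis [16] or by Strategy Logic [21]. These methods give decidability for parity objectives, with bounds far above the NP-hardness inherited from turn-based games [18].

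Flesch and Predtetchinski [17] characterize SPEs of turn-based games through a two-player game of proposals and deviations. Brice, Raskin and van den Bogaard [9, 10, 11] develop it into algorithms. From [10] we use the observation that a proposal can be replaced by a short lasso with the same sets of visited states, and the NP algorithm based on it. The later work in that line [8, 12] also concerns turn-based games; see [7] for an overview.

### Structure of the paper

Section 2 fixes the model. Section 3 characterizes SPEs in terms of suspects. Section 4 derives the upper bounds, and Section 5 proves the lower bounds. Three longer proofs are in the appendices.

## 2 Background

**Definition 1 (Game).** A *game* consists of:

- a finite set $\Pi$ of players;
- a finite set $V$ of states, with an initial state $v_0$;
- a finite nonempty set $A_i(v)$ of actions for each player $i$ and state $v$;
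- a state $\delta(v,a)$ for each state $v$ and *move* $a\in A(v)=\prod_i A_i(v)$;
- a payoff function $\mu_i:V^\omega\to\mathbb R$ for each player.

A pair $(v,a)$ is a *transition*, and $\delta(v,a)$ is a *successor* of $v$. As in [6], the function $\delta$ is given as an explicit table. We write $n$ for the number of states and $m$ for the number of transitions.

A *play* is an infinite path of states. A *history* is a finite path of states starting in $v_0$. A *run* is a sequence of transitions $(w_0,a_0)(w_1,a_1)\dots$ with $w_{k+1}=\delta(w_k,a_k)$. Its payoff is that of the play $w_0w_1\dots$. Vectors are compared componentwise.

**Definition 2 (Objectives).** In a *parity game*, each player has a coloring $\kappa_i:V\to\mathbb N$. He *wins*, with payoff 1, if the least color that he sees infinitely often is even. Otherwise he *loses*, with payoff 0. In a *mean-payoff game*, each player has rewards $r_i:V\to\mathbb Q$, and
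$$\mu_i(w_0w_1\dots)=\liminf_{N\to\infty}\frac1N\sum_{k<N}r_i(w_k).$$

In both cases, payoffs do not depend on finite prefixes.

**Definition 3 (SPE).** A *strategy* of player $i$ maps each history $h$ to an action in $A_i(\mathrm{last}(h))$. A *profile* $\sigma$ has one strategy per player, and so maps histories to moves. The *outcome after* $h$ is the run that $\sigma$ generates from $\mathrm{last}(h)$ once $h$ has been played. Its payoff vector is written $x(h)$. The profile is an *SPE* if there is no history $h$ after which some player $i$ can get more than $x_i(h)$ by changing only his own strategy.

**Problem 1 (SPE constrained existence).** Given a game and $y^-,y^+\in\mathbb Q^\Pi$, is there an SPE with $y^-\le x(v_0)\le y^+$?

**Problem 2 (SPE existence).** Given a game, does it have an SPE?

Payoffs are bounded, so Problem 2 is a special case of Problem 1.

**Definition 4 (Deviation, suspect).** A *deviation* from $(v,a)$ is a successor $w\ne\delta(v,a)$ of $v$. Player $i$ is a *suspect* of this deviation if $\delta(v,(a_{-i},b))=w$ for some $b\in A_i(v)$. A game is *transparent* if every deviation has at most one suspect.

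A deviation may have no suspect, when reaching it requires several players to change their actions. Observable actions are modeled by recording the last transition in the state. This has polynomial cost and yields a transparent game.

**Example 1.** Two players each choose a bit. Equal bits lead to an absorbing state won by the first player only. Different bits lead to one won by the second player only. Whatever the move, both players are suspects of the other successor. This game has no SPE.

## 3 Negotiation with suspects

### 3.1 Finite and infinite deviations

Fix a profile $\sigma$. A deviation *at* $h$ is a deviation from $(\mathrm{last}(h),\sigma(h))$. An *$i$-continuation* of $h$ is a play from $\mathrm{last}(h)$ that, at every step, either follows $\sigma$ or takes a deviation of which $i$ is a suspect. These are exactly the plays that $i$ can obtain after $h$ by changing his strategy.

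**Lemma 1.** *The profile $\sigma$ is an SPE if and only if, for every history $h$ and player $i$:*

*(a) $x_i(hw)\le x_i(h)$ for every deviation $w$ at $h$ of which $i$ is a suspect;*

*(b) $\mu_i(\pi)\le x_i(h)$ for every $i$-continuation $\pi$ of $h$ with infinitely many deviations.*

*Proof.* Each condition says that certain $i$-continuations are unprofitable, so both are necessary. Conversely, along an $i$-continuation, $x_i$ is unchanged by steps that follow $\sigma$. By (a), it does not increase at deviations. If there are finitely many deviations, the payoff of $i$ is the final value of $x_i$, which is at most $x_i(h)$. The other case is (b). ∎

### 3.2 The negotiation game for parity objectives

The following game combines the proposals of [9, 17] with the suspects of [6]. Fix an instance of Problem 1 on a parity game.

**Definition 5 (Negotiation game).** The players are *Prover* and *Challenger*. The *positions* are an initial position $s_0$ and the pairs $(v,S)$, where $v\in V$ and $S$ is a set of players who all have at least two actions at some common state.

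In each round, Prover *proposes* a run $(w_0,a_0)(w_1,a_1)\dots$, which must be *legal*:

- at $s_0$, it starts in $v_0$ and its payoff lies between the thresholds;
- at $(v,S)$, it starts in $v$ and is lost by every player in $S$.

Challenger then chooses an index $k$ and a deviation $w$ from $(w_k,a_k)$. Let $S'$ be the set of its suspects who lose the proposed run. The next position is $(w,S')$. If the current position is $s$, we say that the proposal *offers* the *step*
$$\big(s,\ \{w_0,\dots,w_k\},\ (w,S')\big).$$

A player who cannot move loses. If the game lasts forever, the successive prefixes $w_0\dots w_k$ form a play. Challenger wins if this play is won by some player who belongs to all but finitely many of the sets $S'$.

If $d$ players have at least two actions at $v$, then $2^d\le|A(v)|$. There are therefore at most $nm+1$ positions.

**Theorem 1.** *The instance is positive if and only if Prover wins the negotiation game.*

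*Proof.* Let $\sigma$ be an SPE that meets the thresholds. Prover always proposes the outcome after the history built so far. These proposals are legal by (a). Suppose that, from some round on, player $i$ belongs to every $S'$. Then he loses the proposal of that round, and the rest of the play is an $i$-continuation. By (b), he loses the play.

Conversely, fix a winning strategy of Prover. Every history decomposes uniquely as follows: follow her proposal until the history leaves it, treat that deviation as Challenger's choice, and repeat. Let $\sigma(h)$ be the move that the current proposal prescribes at the end of $h$. The outcome after $h$ is then a suffix of that proposal. Legality gives the thresholds and (a).

Suppose that (b) fails for $h$, $i$ and $\pi$. Then $i$ loses the proposal that is current at $h$. By induction, he belongs to every subsequent set $S'$ along $\pi$. Since he wins $\pi$, Challenger wins, a contradiction. ∎

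### 3.3 Witnesses for mean-payoff objectives

For a nonempty strongly connected set $C$ of transitions, let $P_C$ be the set of payoffs of the runs that stay in $C$. We use the following known description.

**Lemma 2 ([13]).** *A vector $x$ belongs to $P_C$ if and only if, for each player $i$, the convex hull of the mean rewards of the simple cycles of $C$ contains a vector $z\ge x$ with $z_i=x_i$. In particular, $P_C$ is a compact convex polytope.*

The next definition is a finite analogue of the self-generating sets of repeated games [1]. Distances are taken in the maximum norm.

**Definition 6 ($\varepsilon$-witness).** Consider finitely many *nodes* $q$, each with a vector $x^q\in\mathbb R^\Pi$ and a set $M_q$ of transitions. Let $V_q$ be the set of source states of $M_q$. An *answer*, at $q$, to a deviation $w$ is a node $q'$ such that $w\in V_{q'}$ and $x^{q'}_i\le x^q_i$ for every suspect $i$. The nodes form an *$\varepsilon$-witness* if:

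- **(W0)** some node $q$, the *root*, satisfies $v_0\in V_q$ and $y^--\varepsilon\le x^q\le y^++\varepsilon$;
- **(W1)** for each $(v,a)\in M_q$, we have $\delta(v,a)\in V_q$, and every deviation from $(v,a)$ has an answer at $q$;
- **(W2)** from each $v\in V_q$, one can reach within $M_q$ a strongly connected set $C\subseteq M_q$ with $\mathrm{dist}(x^q,P_C)\le\varepsilon$;
- **(W3)** for each player $i$ and each $v\in V_q$, the game $\Gamma_i$ below has value at most $x^q_i$ at $(q,v)$.

The game $\Gamma_i$ is a zero-sum mean-payoff game. At $(q,v)$, the reward is $r_i(v)$, and Prover, who minimizes, chooses $(v,a)\in M_q$. Her opponent either moves to $(q,\delta(v,a))$, or chooses a deviation $w$ of which $i$ is a suspect. In the latter case, Prover chooses an answer $q'$, and the game moves to $(q',w)$.

Each $\Gamma_i$ is finite, so both players have positional strategies that are optimal from every position [15].

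**Lemma 3.** *If there is a $0$-witness, the instance is positive.*

*Proof.* Let $\tau_i$ be an optimal positional strategy of Prover in $\Gamma_i$. Under $\tau_i$, every cycle reachable from $(q,v)$ has mean at most $x^q_i$. Hence there is a constant $K$ such that any $N$ rounds from $(q,v)$ have total reward at most $Nx^q_i+K$.

We use punishments of finite length, as in [4]. The profile keeps a current node, initially the root, and replaces it by an answer at every deviation. It has two modes.

- In the *ordinary mode*, it follows a run in $M_q$ with payoff $x^q$, which exists by (W2). A deviation starts a punishment.
- A *punishment* has one phase per player. A phase that starts after a history of length $N$ lasts $N^2$ steps. In the phase of $i$, the strategy $\tau_i$ chooses the moves, and the answers to deviations of which $i$ is a suspect. Deviations do not alter this schedule. After the last phase, the ordinary mode resumes from the current node and state.

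All unspecified answers are arbitrary.

Without further deviations, the node stays the same and the ordinary mode eventually resumes. So $x(h)=x^q$ for the current node $q$. This gives the thresholds and (a).

Consider an $i$-continuation of $h$ with infinitely many deviations. It contains infinitely many phases of $i$, and the $i$-th coordinate of the current node never exceeds $x_i(h)$. Let $R$ bound the absolute values of the rewards. At the end of a phase of $i$ that starts at a time $N$ after $h$, the average reward of $i$ is at most
$$\frac{NR+N^2x_i(h)+K}{N+N^2}.$$
This tends to $x_i(h)$, which proves (b). ∎

**Lemma 4.** *If the instance is positive, then for each $0<\varepsilon\le1$ there is an $\varepsilon$-witness whose nodes are the vectors of $X=(\varepsilon\mathbb Z\cap[-R-1,R+1])^\Pi$.*

*Proof.* Take an SPE $\sigma$ that meets the thresholds. Round each coordinate of $x(h)$ up to a multiple of $\varepsilon$, and call the result $\hat x(h)$. Set
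$$M_z=\{(\mathrm{last}(h),\sigma(h)) : \hat x(h)=z\},$$
and take $\hat x(v_0)$ as the root.

The vector $\hat x$ is constant along each outcome, which gives (W2) and the first part of (W1). Rounding is monotone, so by (a), the node $\hat x(hw)$ answers a deviation $w$ at $h$.

For (W3) at $(z,v)$, Prover picks a history $h$ that ends in $v$ and has $\hat x(h)=z$. She follows $\sigma$ after $h$ and answers with $\hat x$. The resulting play is an $i$-continuation of $h$, so its payoff is at most $x_i(h)\le z_i$. ∎

## 4 Algorithms

### 4.1 Short proposals

The following is a version, for runs, of the reduction of plays in [10].

**Lemma 5.** *Every legal proposal can be replaced by a legal lasso of length at most $2n^2$ that offers only steps offered by the original.*

*Proof.* Cut the run just before the first visit to each state. This gives at most $n$ blocks, the last of which is infinite. The set of states visited so far is constant within a block.

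Remove cycles from each finite block until it repeats no state. Replace the last block by a simple path followed by a repeated cycle, both made of its own transitions. Choose the cycle to visit exactly the states that the run visits infinitely often; length $n^2$ suffices.

The first state and the payoff are unchanged. Every remaining transition occurs with the same set of visited states as in the original run. ∎

### 4.2 Certificates for Challenger

A *claim* is a pair $(i,c)$, where $c$ is an even color of player $i$. A step $(s,U,(w,S'))$ *violates* this claim if $i\notin S'$ or $\min\kappa_i(U)<c$. It *confirms* the claim if it does not violate it and $\min\kappa_i(U)=c$. An infinite path of steps *satisfies* a claim if it violates it finitely often and confirms it infinitely often.

Challenger wins an infinite game exactly when some claim is satisfied, so his objective is a Rabin condition. Identifying proposals that offer the same steps makes the game finite. It is therefore determined, and Challenger has one positional strategy that wins from his whole winning region [23].

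Such a strategy may have exponential size, since it must reply to every proposal. We describe instead a set of steps that it is safe for him to use. The description is a form of Rabin measure [19].

**Definition 7 (Decomposition).** A *decomposition* of a set $Z$ of positions over a set $\mathcal C$ of claims is an ordered partition $Z_1,\dots,Z_r$ of $Z$. Each part is either unlabeled, or labeled by a claim $\gamma\in\mathcal C$ and a decomposition of that part over $\mathcal C\setminus\{\gamma\}$.

A step from $Z_j$ to $Z_l$ is *allowed* in two cases:

- $l<j$;
- $l=j$, this part is labeled by a claim $\gamma$ that the step does not violate, and the step either confirms $\gamma$ or is allowed by the inner decomposition.

A decomposition has at most $|\mathcal C|+1$ levels, and the parts on each level are disjoint. Its size is thus polynomial, and one can check in polynomial time whether it allows a given step.

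**Lemma 6.** *Let $H$ be a set of steps between positions of $Z$. Every infinite path in $H$ satisfies a claim of $\mathcal C$ if and only if some decomposition of $Z$ over $\mathcal C$ allows every step of $H$.*

*Proof.* We use induction on $|\mathcal C|$. An infinite path of allowed steps eventually stays in one part, which must be labeled by some $\gamma$. From then on, it does not violate $\gamma$. Either it confirms $\gamma$ infinitely often, or it eventually uses only steps allowed by the inner decomposition, and the induction hypothesis applies.

Conversely, take as parts the strongly connected components of $H$, in reverse topological order. Leave unlabeled those with no internal step. In any other component, some path uses every internal step infinitely often, and this path satisfies a claim $\gamma$. So no internal step violates $\gamma$. Delete the internal steps that confirm $\gamma$. Every infinite path that remains in the component satisfies a claim of $\mathcal C\setminus\{\gamma\}$, and induction gives the inner decomposition. ∎

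### 4.3 Upper bounds for parity games

**Lemma 7.** *In parity games, SPE constrained existence is in $\Pi_2^P$. It is in coNP for a fixed number of players, and in NP for transparent games.*

*Proof.* We first show that Challenger wins if and only if there is a set $Z\ni s_0$, with a decomposition, such that:

> $(*)$ every legal proposal at a position of $Z$ offers an allowed step.

Given $(*)$, he always chooses an allowed step, and he wins by Lemma 6. Conversely, let $Z$ be his winning region. Let $H$ be the set of steps that a positional winning strategy chooses in reply to legal proposals at positions of $Z$. Every infinite path in $H$ arises from a play consistent with that strategy. Lemma 6 then gives the decomposition.

By Lemma 5, it suffices to check $(*)$ on lassos of length at most $2n^2$. The steps offered by a lasso are computable in polynomial time. By Theorem 1, the negative instances therefore form a $\Sigma_2^P$ set.

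*Fixed number of players.* We check $(*)$ in polynomial time, by searching for a counterexample. Enumerate the position $s\in Z$ and the vector $d$ of least colors that the proposal sees infinitely often. There are at most $n^{|\Pi|}$ such vectors. The vector $d$ determines the payoff, hence the losers, and we keep it only if this payoff is legal at $s$.

Whether a step is allowed depends on its set $U$ only through the vector $(\min\kappa_i(U))_i$. Form the product of the game graph with these running minima, and delete each transition that offers an allowed step. It remains to look for a reachable cycle with least colors $d$. To do so, restrict to the states whose colors are at least $d$. Then look for a reachable nontrivial component that contains, for each $i$, a state of color $d_i$.

*Transparent games.* Here the argument of [10] applies. Every reachable position $(v,S)$ has $|S|\le1$. Give the color $2+\min\kappa_i(U)$ to each step of the form $((v,\{i\}),U,(w,\{i\}))$, and the color 1 to all other steps. Challenger wins exactly when the least color seen infinitely often is even.

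If Prover wins, she therefore has a positional winning strategy [23]. By Lemma 5, she can propose only short lassos. Guess one legal lasso for each position that she reaches, and check that the offered steps form no cycle whose least color is even. ∎

### 4.4 Upper bounds for mean-payoff games

The size of the witness in Lemma 4 grows as $\varepsilon$ decreases. In two cases, this can be avoided.

**Lemma 8 (App. A).** *Consider a positive instance that is transparent or has two players. For every $0<\varepsilon\le1$, it has an $\varepsilon$-witness with at most $B$ nodes and with vectors in $[-R-1,R+1]^\Pi$. The bound $B$ is computable, exponential in the size of the game, and independent of $\varepsilon$.*

**Theorem 2.** *SPE constrained existence is in NEXPTIME for two-player mean-payoff games and for transparent mean-payoff games.*

*Proof.* A *shape* on $B$ nodes specifies a root, the sets $M_q$, a total preorder on the nodes for each coordinate, and a set $C$ for each $q$ and $v\in V_q$. The preorders determine the answers, and hence the games $\Gamma_i$. Call the shape *valid* if the root contains $v_0$, condition (W1) holds, and each $C$ is reachable within $M_q$ and contained in it.

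To a valid shape, associate the following constraints on the vectors:

- the weak inequalities given by the preorders;
- the thresholds at the root;
- $x^q\in P_C$, for each specified $C$;
- $x^q_i\ge$ the value of $\Gamma_i$ at $(q,v)$, for each $i$ and $v\in V_q$.

Any solution is a $0$-witness. It may have more answers than the shape specifies, but these only help Prover. By Lemma 3, the instance is then positive.

Conversely, for a positive instance, take the witnesses of Lemma 8 with $\varepsilon=1/k$. Pad them to $B$ nodes with empty sets $M_q$. Along a subsequence, their shape is constant and their vectors converge. The sets $P_C$ are closed, so the limit is a solution.

The algorithm guesses a valid shape, together with optimal positional strategies that certify the values of the games $\Gamma_i$. By Lemma 2, the constraints then form a linear program of exponential size. ∎

**Lemma 9.** *In all mean-payoff games, SPE constrained existence is in $\Sigma^1_1$.*

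*Proof.* It suffices to show that being an SPE that meets the thresholds is an arithmetical property of $\sigma$. Comparisons of $x_i(h)$ with rationals are arithmetical.

Player $i$ has no profitable continuation after $h$ if and only if the following holds. For every rational $y>x_i(h)$ and every $N$, each $i$-continuation has a prefix of length at least $N$ with average reward below $y$. By König's lemma, the length of that prefix can be bounded in terms of $y$ and $N$. The quantification over continuations thus becomes a quantification over finite paths. ∎

## 5 Matching lower bounds

Both reductions use an absorbing state $\top$ and the following device, which forces several players to be suspects together.

**Definition 8 (Gate).** A *gate* is a state with at least two *keepers* and three distinct successors: a *pass*, an *exit*, and $\top$. Each keeper plays a bit. The game goes to the pass if no keeper plays 1, to the exit if exactly one does, and to $\top$ otherwise.

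When all keepers play 0, the suspects of the exit are exactly the keepers, and $\top$ has no suspect.

**Lemma 10.** *Let $\sigma$ satisfy (a), and let $h$ end in a gate with exit $w$. Suppose that $x_j(h)<\mu_j(\top^\omega)$ for every keeper $j$. Then all keepers play 0 at $h$, and $x_j(hw)\le x_j(h)$ for every keeper $j$.*

*Proof.* If at least two keepers play 1, then $x(h)=\mu(\top^\omega)$. If exactly one does, then another keeper is a suspect of $\top$, which contradicts (a). So all play 0, and (a) applies to the exit. ∎

### 5.1 Parity games

Let $\Phi=\forall u_1\dots u_k\,\exists e_1\dots e_l\ \varphi$, with $\varphi$ in negation normal form. We combine two known devices. Players attached to literals enforce consistent choices, as in [10, 18]. A pair of parity conditions detects inconsistent choices, as in [14].

Define a map $\mathrm{next}$ on occurrences of subformulas. Set $\mathrm{next}(\varphi)=\varphi$.

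- If $\psi=\psi_1\wedge\psi_2$, set $\mathrm{next}(\psi_1)=\psi_2$ and $\mathrm{next}(\psi_2)=\mathrm{next}(\psi)$.
- If $\psi=\psi_1\vee\psi_2$, set $\mathrm{next}(\psi_1)=\mathrm{next}(\psi_2)=\mathrm{next}(\psi)$.

**Definition 9 ($G_\Phi$).** The players are *Solver*, $A$, $B$, and one player for each existential literal. The states are the occurrences of subformulas, an *objection* $[\ell]$ for each universal literal $\ell$, and $\top$. The initial state is $\varphi$.

- A conjunction leads to its first conjunct.
- At a disjunction, Solver chooses a disjunct.
- At an occurrence $\psi$ of an existential literal $\ell$, player $\ell$ chooses between $\mathrm{next}(\psi)$ and $\top$.
- An occurrence $\psi$ of a universal literal $\ell$ is a gate with keepers $A$ and $B$, pass $\mathrm{next}(\psi)$, and exit $[\ell]$.
- Every objection leads to $\varphi$.

Solver has color 1 on the objections and on $\top$, and color 2 elsewhere. Player $\ell$ has color 1 on the occurrences of the opposite literal, and color 2 elsewhere. The remaining colors are:

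| | $\top$ | $[u_j]$ | $[\neg u_j]$ | other states |
|---|---|---|---|---|
| $A$ | $0$ | $2j$ | $2j-1$ | $2k+1$ |
| $B$ | $0$ | $2j-1$ | $2j$ | $2k+1$ |

**Lemma 11 (App. B).** *The following are equivalent: (i) $\Phi$ is true; (ii) $G_\Phi$ has an SPE whose outcome is won by Solver; (iii) $G_\Phi$ has an SPE whose outcome is lost by both $A$ and $B$.*

**Theorem 3.** *In concurrent parity games, SPE existence and SPE constrained existence are $\Pi_2^P$-complete. They are coNP-complete for each fixed number of at least three players. In transparent parity games, constrained existence is NP-complete.*

*Proof.* The upper bounds are Lemma 7. NP-hardness already holds for turn-based games [18].

Add to $G_\Phi$ a new initial state, where Solver, $A$ and $B$ each play a bit. An even sum leads to $\varphi$. An odd sum leads to an absorbing state $\bot$, won by Solver only. Whatever the move, these three players are the suspects of the other successor.

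If an SPE goes to $\bot$, then by (a), both $A$ and $B$ lose the outcome from $\varphi$. If it goes to $\varphi$, then by (a), Solver wins. In both cases, $\Phi$ is true by Lemma 11. Conversely, if $\Phi$ is true, go to $\bot$, and use at $\varphi$ the SPE given by (iii). This is an SPE, which proves $\Pi_2^P$-hardness.

When $l=0$, the game has three players, and $\Phi$ says that $\varphi$ is a tautology. This proves coNP-hardness. Dummy players can be added. ∎

### 5.2 Mean-payoff games

We first express counter machines as systems of equations on a single number.

**Definition 10 (Scaling system).** A *scaling system* has finitely many *locations*, each defined by one equation from the left column below, with $c\in\{\frac13,\frac12,1,2,3\}$. The two operands of $\wedge$ are distinct. Every cycle of dependencies must contain a *scaling*, that is, an equation $q=c\cdot q'$. The *semantics* is the greatest family of sets $W_q\subseteq\mathbb Q_{>0}$ that satisfies the right column.

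| Equation | Meaning |
|---|---|
| $q=\mathsf{one}$ | $W_q=\{1\}$ |
| $q=\mathsf{fail}$ | $W_q=\emptyset$ |
| $q=q'\vee q''$ | $W_q=W_{q'}\cup W_{q''}$ |
| $q=q'\wedge q''$ | $W_q=W_{q'}\cap W_{q''}$ |
| $q=c\cdot q'$ | $W_q=\{t\le1 : ct\in W_{q'}\}$ |

Nested expressions abbreviate systems with auxiliary locations.

Consider a nondeterministic two-counter machine whose counters are named 2 and 3. When they hold $a$ and $b$, the *code* of the configuration is $2^{-a}3^{-b}$. Introduce the *test locations*
$$z_p=\mathsf{one}\vee p\cdot z_p\quad(p=2,3),\qquad z=z_3\vee2\cdot z.$$
For each instruction $I$, set $q_I=1\cdot q'_I$, where $q'_I$ is defined as follows.

| Instruction $I$ | $q'_I$ |
|---|---|
| increment counter $p$ and go to $J$ | $\frac1p\cdot q_J$ |
| if counter $p$ is zero go to $J$, else decrement it and go to $J'$ | $(q_J\wedge z_{5-p})\vee p\cdot(q_{J'}\wedge z)$ |
| go to $J$ or $J'$ | $q_J\vee q_{J'}$ |
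| halt | $\mathsf{fail}$ |

Let $q_0$ be the location of the initial instruction.

**Lemma 12.** *We have $1\in W_{q_0}$ if and only if the machine has an infinite computation from empty counters.*

*Proof.* Repeatedly multiplying a positive number by 2 or 3 eventually takes it above 1. Hence $W_{z_p}=\{p^{-a}:a\in\mathbb N\}$, and $W_z$ is the set of all codes. For a code $t$, it follows that $t\in W_{z_{5-p}}$ exactly when counter $p$ is zero. Likewise, $pt\in W_z$ exactly when that counter is positive.

The equation for $q_I$ therefore says that a code belongs to $W_{q_I}$ exactly when some successor configuration has its code in the set of its own instruction. The greatest solution selects the configurations that have an infinite computation. ∎

We now turn a scaling system into a game with players $0,1,2$, numbered modulo 3.

A *vote* between two states is a state where each of the three players names one of them, and the majority decides. When the vote is unanimous, the other successor has no suspect.

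A *mixer* with vector $r$ consists of two fresh states, with reward vectors $0$ and $r$. Each of them is a vote between the two. If the second state has limiting frequency $t$ in a play, then the payoff is $tr$. Even without a limiting frequency, if $r_j=c\,r_{j'}$ with $c>0$, then player $j$ gets $c$ times the payoff of player $j'$.

**Definition 11 (Game of a scaling system).** There is a state $(q,i)$ for each location $q$ and each *role* $i\in\{0,1,2\}$. In role $i$, vectors are listed in the order of the players $i,i+1,i+2$.

- If $q=\mathsf{one}$, the state is absorbing, with rewards $(1,-1,0)$.
- If $q=\mathsf{fail}$, it leads to $\top$.
- If $q=q'\vee q''$, it is a vote between $(q',i)$ and $(q'',i)$.
- If $q=q'\wedge q''$, it is a gate with keepers $i,i+1$, pass $(q',i)$, and exit $(q'',i)$.
- If $q=c\cdot q'$, it is the first of the following two gates.

| | Keepers | Pass | Exit |
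|---|---|---|---|
| First gate | $i+1,\ i+2$ | a mixer with vector $(1,-1,c)$ | the second gate |
| Second gate | $i+2,\ i$ | a mixer with vector $(-c,-1,c)$ | $(q',i+2)$ |

At the initial state, each player plays a bit. An even sum leads to $(q_0,0)$. An odd sum leads to an absorbing state $\bot$, where players $0,1,2$ have rewards $1,-1,5$. The state $\top$ gives reward 4 to everyone. All other rewards are 0.

In role $i$, player $i$ stores $t$ and player $i+1$ stores $-t$. A scaling uses the third player as a spare register, and moves the two numbers one at a time.

Formally, for a rational $t>0$, call a history $h$ *$t$-tight at $q$* if it ends in some $(q,i)$ and
$$x_i(h)\le t,\qquad x_{i+1}(h)\le-t.$$

**Lemma 13.** *Let $\sigma$ satisfy (a), and let $h$ be $t$-tight at $q$. Then $q$ is not a $\mathsf{fail}$ location, and:*

- *if $q=\mathsf{one}$, then $t=1$;*
- *if $q$ is a disjunction, the extension of $h$ prescribed by $\sigma$ is $t$-tight;*
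- *if $q$ is a conjunction, the extensions by the pass and by the exit are both $t$-tight;*
- *if $q=c\cdot q'$, then $t\le1$, and the extension by the two exits is $ct$-tight at $q'$.*

*At all the gates involved, the keepers play 0. Consequently, $t\in W_q$.*

*Proof.* The outcome after $h$ gives some player a negative payoff, so it avoids $\top$. This excludes $\mathsf{fail}$. It also means that all payoffs are at most 3, so Lemma 10 applies at every gate of that outcome.

At $\mathsf{one}$, tightness reads $1\le t$ and $-1\le-t$. The case of a disjunction is immediate, and that of a conjunction is Lemma 10.

At a scaling, the outcome enters the first mixer. Hence $-1\le x_{i+1}(h)\le-t$, so $t\le1$. Moreover, $x_{i+2}(h)=c\,x_i(h)\le ct$. After the first exit, Lemma 10 gives a history $h'$ with
$$x_{i+1}(h')\le-t,\qquad x_{i+2}(h')\le ct.$$
The outcome after $h'$ also avoids $\top$, so it enters the second mixer. Hence $x_i(h')=c\,x_{i+1}(h')\le-ct$. After the second exit, Lemma 10 gives a history $h''$ with
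$$x_{i+2}(h'')\le ct,\qquad x_i(h'')\le-ct.$$
This is $ct$-tightness in role $i+2$.

The sets $\{t:\text{some history is $t$-tight at }q\}$ thus form a post-fixed point of the equations. They are therefore contained in the greatest solution. ∎

**Theorem 4.** *SPE existence is undecidable in three-player concurrent mean-payoff games, even with rewards from a fixed finite set.*

*Proof.* We show that the game has an SPE if and only if $1\in W_{q_0}$. The theorem then follows from Lemma 12 and the undecidability of halting [20].

An SPE must go to $\bot$, since otherwise player 2 would deviate there. Players 0 and 1 are then suspects of the deviation to $(q_0,0)$. By (a), the resulting history is 1-tight, and Lemma 13 gives $1\in W_{q_0}$.

Conversely, assume that $1\in W_{q_0}$. Our profile goes to $\bot$. After a deviation to $(q_0,0)$, it enters a *normal mode*. This mode stores a number $t$, initially 1, such that $t\in W_q$ for the current location $q$. Its rules are:

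- all keepers play 0, and all votes are unanimous;
- at a disjunction, the players choose a location whose set contains $t$;
- in a mixer, they follow a periodic sequence with frequency $t$, which is possible because $t$ is a rational in $(0,1]$;
- on exiting the second gate of a scaling by $c$, they replace $t$ by $ct$.

Every deviation other than the exit of a gate has no suspect. After such a deviation, the profile switches forever to a *final mode*. In that mode, all keepers play 1, and all votes are unanimous for a fixed successor.

In the final mode, if the outcome meets a gate, then it reaches $\top$, and everyone gets the best payoff still available. If it meets no gate, no single player can alter it. So no deviation is profitable.

In the normal mode, the outcome from $(q,i)$ passes through disjunctions and conjunctions without changing $t$ or the role. It ends either in a $\mathsf{one}$ state, with $t=1$, or in the first mixer of a scaling. In both cases, $(x_i,x_{i+1})=(t,-t)$. So the exit of a conjunction preserves the payoffs of its keepers.

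At a scaling, the payoff is $(t,-t,ct)$ at the first gate and $(-ct,-t,ct)$ at the second. After the second exit, players $i+2$ and $i$ get $ct$ and $-ct$. Both exits thus preserve the payoffs of their keepers. This proves (a) in the normal mode. Condition (a) also holds at the initial state, since the payoff after the deviation is at most $(1,-1,5)$.

For (b), note that a continuation by one player never leaves the normal mode. Only player $i+2$ can take both exits of a scaling in role $i$. The next scaling is in role $i+2$, and only player $i+1$ can take both of its exits. So no player can cross two consecutive scalings. Since every cycle of dependencies contains a scaling, each continuation has finitely many deviations, and (b) is vacuous. ∎

**Remark.** The first half of this proof uses only (a). Undecidability therefore also holds for profiles that need only resist one-shot deviations, that is, for weak SPEs. Their constrained existence problem is NP-complete in turn-based mean-payoff games [8].

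A fourth player can use condition (b) to force the machine to return to its initial instruction infinitely often.

**Theorem 5 (App. C).** *SPE existence and SPE constrained existence are $\Sigma^1_1$-complete in concurrent mean-payoff games. This holds for each fixed number of at least four players.*

## A Proof of Lemma 8

**Lemma 8.** *A positive instance that is transparent or has two players has $\varepsilon$-witnesses of exponential size, independent of $\varepsilon$.*

Start with the witness on the grid $X$ given by Lemma 4. We identify nodes with their vectors. In each case, we keep a subset of the nodes that contains the root. Conditions (W0) and (W2) are unaffected, so we need only check (W1) and (W3).

### Transparent games

For each player $i$ and each set $M$ of transitions that occurs at some node, keep one node $g(i,M)$ with that set and with least $i$-th coordinate. With the root, this gives at most $1+|\Pi|2^m$ nodes.

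Suppose that $z$ answers a deviation, and let $i$ be its suspect, or any player if it has none. Then $g(i,M_z)$ also answers it. This proves (W1).

For (W3), fix $i$ and use induction on the coordinate $t=x_i$ of a kept node $x$. From $(x,v)$, Prover simulates an optimal strategy of the original game $\Gamma_i$. She maintains that her actual node has $i$-th coordinate $t$ and the same transitions as the simulated node.

When the simulation answers $z$, we have $z_i\le t$, and she answers $g(i,M_z)$. If its $i$-th coordinate is below $t$, she switches to the strategy given by induction. Otherwise the invariant persists. If she never switches, the two plays have the same states. In either case, the payoff is at most $t$.

### Two players

*A maximal witness.* Families $(M_x)_{x\in X}$ that satisfy (W1)–(W3) are closed under pointwise union, since a union only gives Prover more options. We may therefore assume that our family is the greatest one. Let
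$$F(x)=\{C:\mathrm{dist}(x,P_C)\le\varepsilon\}.$$
We claim that
$$z\le x\ \text{ and }\ F(z)=F(x)\quad\Longrightarrow\quad M_z\subseteq M_x.\tag{1}$$

To see this, replace $M_x$ by $M_x\cup M_z$. Answers at $z$ are answers at $x$, so (W1) holds. Condition (W2) holds because $F(z)=F(x)$. From a new position $(x,v)$ of $\Gamma_i$, Prover plays as she would from $(z,v)$, and she ensures at most $z_i\le x_i$. So (W3) holds as well, and maximality gives (1).

*Cells.* Consider a grid line $\{x\in X:x_i=t\}$, ordered by the other coordinate. For $x$ on this line, let
$$D(x)=\{w : w\in V_z\text{ for some }z\le x\text{ with }z_i<t\}.$$
Each condition $C\in F(x)$ defines a convex set. The line thus splits into at most $2^{m+1}+1$ intervals on which $F$ is constant. On each of them, $M_x$ is nondecreasing by (1), and $D(x)$ is nondecreasing by definition. So the line splits into at most
$$b=(2^{m+1}+1)(m+n+1)$$
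intervals, called *cells*, on which both $M_x$ and $D(x)$ are constant.

*The nodes that we keep.* For each state $w$ that belongs to some $V_z$, let $\lambda_i(w)=\min\{z_i:w\in V_z\}$. Call the lines $x_i=\lambda_i(w)$ *special*; there are at most $2n$ of them. Let $X_0$ consist of the root and the lowest point of each cell of each special line. In particular, $X_0$ contains a node $g_i(w)$ that has $i$-th coordinate $\lambda_i(w)$ and satisfies $w\in V_{g_i(w)}$.

Let $f_{i,w}(x)$ be the least node $z\le x$ with $w\in V_z$, if there is one. Here "least" refers to the lexicographic order that compares coordinate $i$ first. Let $X'$ be the closure of $X_0$ under these $2n$ partial maps.

The node $f_{i,w}(x)$ is componentwise minimal in $\{z:w\in V_z\}$, and none of the maps increases a coordinate. So once a map indexed by $w$ has been applied, every later application of a map indexed by $w$ is undefined or changes nothing. Each node of $X'$ is therefore obtained from $X_0$ by at most $n$ applications, and
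$$|X'|\le(1+2nb)(2n+1)^n.$$

*Condition (W1).* At $x\in X'$, a deviation $w$ with two suspects is answered by $f_{1,w}(x)$. A deviation with no suspect other than $i$ is answered by $g_i(w)$.

*Condition (W3).* By symmetry, consider player 1. We use induction on $x\in X'$ in the lexicographic order, and we write $t=x_1$. If Prover can answer with a node that is lexicographically smaller than $x$, she does so, and she then ensures at most $t$ by induction. Until then, she simulates an optimal strategy of the original game from $(x,v)$. There are two cases.

**Case 1: the line $x_1=t$ is not special.** If player 1 is the only suspect of a deviation $w$, then $\lambda_1(w)<t$, so $g_1(w)$ is a smaller answer. If both players are suspects, then either $f_{1,w}(x)$ is a smaller answer, or $x$ is the only answer even in the original witness. In the latter situation, both plays remain at $x$.

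**Case 2: the line is special.** Prover maintains that her actual node $y$ and the simulated node $z$ lie in the same cell of this line. In particular, they have the same transitions. Suppose that the simulation answers a deviation $w$ by $z'$.

- If $z'_1=t$, she answers with the lowest point $y'$ of the cell of $z'$. We have $w\in V_{y'}$ and $y'_1=t$. If player 2 is also a suspect, then $z'\le z$, and hence $y'\le y$. So $y'$ is an answer, and the invariant persists.
- If $z'_1<t$ and player 1 is the only suspect, then $g_1(w)$ is an answer whose first coordinate is below $t$.
- If $z'_1<t$ and both players are suspects, then $w\in D(z)=D(y)$. So $f_{1,w}(y)$ is an answer whose first coordinate is below $t$.

In both cases, Prover either reaches a smaller node or reproduces the states of the simulated play forever. The payoff is thus at most $t$. ∎

## B Proof of Lemma 11

**Lemma 11.** *The following are equivalent: (i) $\Phi$ is true; (ii) $G_\Phi$ has an SPE whose outcome is won by Solver; (iii) $G_\Phi$ has an SPE whose outcome is lost by both $A$ and $B$.*

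A *round* is a path from $\varphi$ to its next visit that avoids objections. There are finitely many rounds. By induction on formulas, a valuation satisfies $\varphi$ exactly when it satisfies all the literals of some round.

Consider a play that avoids $\top$. If it contains finitely many objections, then $A$ and $B$ both lose. Otherwise, let $j$ be the least index such that $[u_j]$ or $[\neg u_j]$ occurs infinitely often. If both occur infinitely often, then $A$ and $B$ both lose. If only one does, then one of these two players wins.

**(i) ⇒ (ii).** For each valuation $\alpha$ of the universal variables, fix a round $R_\alpha$ whose literals are all true in some extension of $\alpha$.

In its normal mode, our profile stores a valuation $\alpha$ and repeats $R_\alpha$, with both keepers playing 0. After a deviation to $[\ell]$, it flips the variable of $\ell$ in $\alpha$ and continues from $\varphi$. After any other deviation, it switches forever to a final mode. In that mode, every literal state is left toward $\top$, with both keepers playing 1 at gates.

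In the final mode, everyone but Solver wins, and Solver cannot avoid $\top$ on his own.

In the normal mode, Solver wins. If a literal player $\ell$ loses, then $R_\alpha$ contains the opposite literal. It therefore contains no occurrence of $\ell$, and this player cannot alter the play.

The only deviations available to $A$ or $B$ are objections against literals that are true in the current $\alpha$. Since each objection flips its variable, the objections $[u_j]$ and $[\neg u_j]$ alternate for each $j$. So $A$ and $B$ lose all their continuations, and the profile is an SPE.

**(ii) ⇒ (iii).** A play won by Solver avoids $\top$ and contains finitely many objections.

**(iii) ⇒ (i).** Take an SPE as in (iii), and suppose that some valuation $\alpha$ has no satisfying extension. Let $h$ be a history that ends in $\varphi$ and satisfies $x_A(h)=x_B(h)=0$.

The outcome after $h$ avoids $\top$, and it passes every gate by Lemma 10. It is therefore a sequence of rounds, and some round $R$ occurs infinitely often. If $R$ contains an existential literal $\ell$, then player $\ell$ wins by (a), since he could go to $\top$. So $R$ does not contain the opposite literal.

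The existential literals of $R$ are thus consistent. By the choice of $\alpha$, the round $R$ must contain a universal literal that is false in $\alpha$. Follow the outcome to that gate, take the exit, and return to $\varphi$. By Lemma 10, the new history again satisfies $x_A=x_B=0$.

Starting from the initial history and repeating this construction, we obtain a play that is both an $A$-continuation and a $B$-continuation. It contains infinitely many objections, all against literals that are false in $\alpha$. So $A$ or $B$ wins it, which contradicts (b). ∎

## C Proof of Theorem 5

**Theorem 5.** *SPE existence and SPE constrained existence are $\Sigma^1_1$-complete in concurrent mean-payoff games, for each fixed number of at least four players.*

Membership is Lemma 9. Call an infinite computation from empty counters *recurring* if it visits the initial instruction infinitely often. Deciding whether a nondeterministic two-counter machine has a recurring computation is $\Sigma^1_1$-hard [2].

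Take the game of Definition 11 for such a machine, and add a player $O$. He is an additional keeper of every gate, except for the two gates of the scaling $q_0$, in each role. He has no other choices. His reward is:

- 4 at $\top$;
- 0 in the mixers, at the $\mathsf{one}$ states, and at $\bot$;
- 1 everywhere else.

Lemma 13 holds with the same proof.

*From an SPE to a recurring computation.* As in Theorem 4, the deviation to $(q_0,0)$ gives a 1-tight history. Suppose that a history is tight at $q_I$ for the code of a configuration. Extend it by following $\sigma$ at disjunctions, by taking both exits at scalings, and by taking the branch toward the next instruction at conjunctions.

By Lemma 13, tightness is preserved, so a halting instruction is never executed. At a conjunction, the other branch is also tight. The current number therefore belongs to the set of the test location, and the counter test is correct. We thus obtain an infinite play $\pi$ that follows a computation of the machine.

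Suppose that this computation is not recurring. Take a tight prefix $h$ of $\pi$ after the last crossing of $q_0$. Player $O$ keeps every later gate of $\pi$, and all keepers play 0 there. The rest of $\pi$ is therefore an $O$-continuation of $h$, and its payoff is 1.

However, the outcome after $h$ avoids $\top$ and passes every gate. It ends in a mixer or a $\mathsf{one}$ state, so $x_O(h)=0$. This contradicts subgame perfection.

*From a recurring computation to an SPE.* Use the profile from the proof of Theorem 4, and resolve the disjunctions of the instructions according to the recurring computation. The invariant $t\in W_q$ holds because that computation is infinite. The verification for the final mode, and for players $0,1,2$, is unchanged. Player $O$ gets 0 throughout the normal mode, so (a) holds for him.

An $O$-continuation from the normal mode with infinitely many deviations would cross infinitely many scalings. It cannot do so among the test locations, which lead to no instruction, since each scaling there at least doubles $t$ and $t$ never exceeds 1. It would therefore follow the recurring computation forever. It would then have to cross the scaling $q_0$, where $O$ is not a keeper, which is impossible. So (b) is vacuous for $O$ in the normal mode.

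The profile is thus an SPE. Dummy players give the result for any larger number of players. ∎
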